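\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\def\R{\mathbb R}
\def\cN{\mathcal N}
\def\cJ{\mathcal J}
\def\cC{\mathcal C}
\def\cE{\mathcal E}
\def\cT{\mathcal T}
\newenvironment{claim}[1]{\par\medskip\noindent{\bf #1}\ \it}{\par\medskip}
\def\proof{\noindent{\it Proof.}\ }
\def\qed{\hfill$\Box$\par\medskip}

\begin{document}

\title{On finding the whole of a penetrable obstacle using a single electromagnetic echo of finite duration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The time domain enclosure method finds the distance to an obstacle from one wave observed for a finite time. We show that, for the Maxwell system in a smooth inhomogeneous background, its indicator function determines the entire obstacle if the current distribution on the antenna is generic in the sense of Baire. The antenna occupies an arbitrarily small ball and is the same for all obstacles. The datum is one real function on a finite time interval. In the first part we prove that this function reproduces, along sequences of Laplace parameters, the responses of virtual antennas placed anywhere around the obstacle. In the second part we deduce that it determines a $C^2$ penetrable obstacle of any shape with unknown interior, under local jump conditions. For smooth isotropic obstacles it also determines the Taylor series of the permittivity, permeability and conductivity on the surface. For smooth nonmagnetic media with simple optical metric it determines the permittivity and conductivity everywhere.

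\noindent AMS: 35R30, 78A46, 35Q61, 35B60
\end{abstract}

\section{Introduction}

Ikehata's time domain enclosure method extracts geometric information about an obstacle from a single wave recorded over a finite time interval; see \cite{I16} and the survey \cite{Isurvey}. In \cite{I20} he applied it to a penetrable obstacle for the Maxwell system. In a homogeneous background he obtained the distance from the antenna to the obstacle and the sign of the contrast. Among the problems listed there are the values of the coefficients on the surface, inhomogeneous backgrounds and anisotropic obstacles. Behind them lies the question whether one wave, observed for a finite time at one place, can determine the obstacle itself.

The general uniqueness theorems for penetrable obstacles and media use infinitely many waves \cite{Is,KK,KLS}. With one wave, Rakesh \cite{Ra} treated convex homogeneous acoustic obstacles. For the wave equation with a potential, two opposite plane waves determine a smooth potential \cite{RS}, or the convex support of a bounded potential which has a sign near its edge \cite{HZZZ}, and one specially built source determines a time-dependent potential \cite{FK}. The closest work to ours is that of Helin, Lassas and Oksanen \cite{HLO}. They recover the scattering relation of a smooth metric from one wave. Their source is a distribution spread over a surface enclosing the medium, and the wave is recorded on all of that surface.

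Here we answer the question affirmatively for a generic antenna. The source may be smooth and arbitrarily small, and we record only one number at each instant.

A {\it medium} is a triple $(\epsilon,\mu,\sigma)$ of bounded measurable real symmetric $3\times3$ matrix functions on $\R^3$, with $\epsilon,\mu$ uniformly positive definite and $\sigma\ge0$. It is {\it isotropic} where these are scalars. We fix a known isotropic $C^\infty$ medium $(\epsilon_0,\mu_0,\sigma_0)$, the {\it background}. The antenna occupies an open ball $B$ with center $p$. We assume that $\sigma_0/\epsilon_0$ is a constant $\lambda$ on $B$, as it is for an antenna in air. The fields satisfy
$$
\left\{\begin{array}{ll}
\epsilon\,\partial_tE-\nabla\times H=-\sigma E+f(t)j(x)&\text{in }\R^3\times(0,\infty),\\[1mm]
\mu\,\partial_tH+\nabla\times E=0&\text{in }\R^3\times(0,\infty),\\[1mm]
E=H=0&\text{at }t=0.
\end{array}\right.\eqno(1.1)
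$$
The {\it pulse} $f$ is any real function in $L^1(0,\infty)$ such that
$$
\lim_{\tau\to\infty}\frac1\tau\log|\tilde f(\tau)|=0,\qquad \tilde f(\tau)=\int_0^\infty e^{-\tau t}f(t)\,dt.\eqno(1.2)
$$
This holds if $f\ge0$ and $0\in{\rm supp}\,f$, so the pulse may be smooth and arbitrarily short. The {\it profile} $j$ belongs to a space $X$, which may be either $L^2(B;\R^3)$ or the Fr\'echet space of $C^\infty$ vector fields on $\R^3$ supported in $\overline B$. The {\it echo} is
$$
\cE(t)=\int_Bj(x)\cdot E(x,t)\,dx.
$$
We write $\cE_0$ for the echo of the background.

\medskip\noindent{\bf Problem.} Choose $j$ without knowing the obstacle. Determine the obstacle from $\cE(t)$, $0<t<T$, with $T<\infty$.

\medskip\noindent{\bf Definition 1.1.} For large $\tau$ the indicator function is
$$
I(\tau)=\frac1{\tilde f(\tau)}\int_0^Te^{-\tau t}\big(\cE(t)-\cE_0(t)\big)\,dt.
$$
When $j=\chi_Ba$ with a constant vector $a$, this is the indicator function of \cite{I20} up to a known factor.

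We compare $I$ with experiments made elsewhere. For $F=(F_e,F_m)\in L^2(\R^3;\R^6)$, let $R_\tau F=(W_e,W_m)$ be the $L^2$ solution of
$$
(\tau\epsilon+\sigma)W_e-\nabla\times W_m=F_e,\qquad\tau\mu W_m+\nabla\times W_e=F_m,\eqno(1.3)
$$
and let $R^0_\tau$ be the same operator for the background. Put
$$
[U,V]=\int_{\R^3}(U_e\cdot V_e-U_m\cdot V_m)\,dx,\qquad Q_\tau(F,F')=[(R_\tau-R_\tau^0)F,F'].
$$
Thus $Q_\tau(F,F')$ is the scattered signal for a transmitter $F$ and a receiver $F'$. A {\it probe in} a compact set $K$ is a family $F=(F_\tau)$ in $L^2(\R^3;\R^6)$, supported in $K$, whose norm grows at most polynomially in $\tau$. For probes, $Q_\tau(F,F')$ means $Q_\tau(F_\tau,F'_\tau)$.

\begin{claim}{Theorem 1.1.}
Let $\Omega\supset B$ be a bounded connected open set, $K\subset\Omega$ a compact set and $N>0$. There is a constant $c>0$, depending only on $B,\Omega,K,N$ and the background, with the following property. Let $F,F'$ be probes in $K$. For each $j$ in a dense $G_\delta$ subset of $X$ there are sequences $\tau_k,\tau_k'\to\infty$ such that
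$$
e^{2c\tau_k}\big(I(\tau_k)-I(\tau_k')\big)=Q_{\tau_k}(F,F')+O(e^{-N\tau_k})\eqno(1.4)
$$
for every pulse, every $T>2c+N$ and every medium that agrees with the background on $\Omega$. If $F=F'$, the term $I(\tau'_k)$ may be omitted.
\end{claim}

The profile, the sequences and the time do not depend on the medium. By Baire's theorem one profile serves for countably many choices of $(\Omega,K,N,F,F')$.

To apply this to obstacles, fix a large open ball $G\supset\overline B$. An {\it obstacle} is a nonempty open set $D$, with $\overline D\subset G\setminus\overline B$ and $\R^3\setminus\overline D$ connected, together with a medium that agrees with the background outside $D$. Put $\epsilon_r=\epsilon/\epsilon_0$ and $\mu_r=\mu/\mu_0$. We call the obstacle {\it admissible} if each $x_0\in\partial D$ has a neighbourhood $\cN$ in which one of the following holds.

\medskip
(A.I) There is $C_1>0$ such that $(1-\epsilon_r^{-1}){\bf e}\cdot{\bf e}+(1-\mu_r){\bf h}\cdot{\bf h}\ge C_1$ almost everywhere in $D\cap\cN$, for all orthonormal vectors ${\bf e},{\bf h}$.

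(A.II) The same inequality holds for $(1-\epsilon_r){\bf e}\cdot{\bf e}+(1-\mu_r^{-1}){\bf h}\cdot{\bf h}$.

(A.III) $D$ has a $C^2$ boundary in $\cN$, the coefficients $\epsilon,\mu$ are scalar in $D\cap\cN$ and continuous up to the boundary, and $(\epsilon_r,\mu_r)(x_0)\ne(1,1)$.

\medskip
The first two are local matrix forms of the conditions with the same names in \cite{I20}. Different points may satisfy different conditions. Nothing further is required of $\sigma$, or of $\epsilon,\mu$ away from $\partial D$.

Let $d$ be the distance of the optical metric $\epsilon_0\mu_0\,dx^2$. For $0<r<d(p,\partial B)$ let $U_r(D)$ be the component of $\{y\in G: d(y,D)>r\}$ containing $p$. It consists of the positions that the center of a ball of radius $r$ can reach from the antenna without touching $D$.

\begin{claim}{Theorem 1.2.}
There is a dense $G_\delta$ set $\mathcal U\subset X$, and for each rational $r\in(0,d(p,\partial B))$ a time $T_r<\infty$ depending only on $r,B,G$ and the background, such that the following holds. Let $j\in\mathcal U$, let $f$ be any pulse, and let $D_1,D_2$ be admissible obstacles.

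{\rm(i)} If their echoes agree on $(0,T_r)$, then $U_r(D_1)=U_r(D_2)$.

{\rm(ii)} If $D_1$ has a $C^2$ boundary, there is an $r$, determined by the set $D_1$, such that agreement of the echoes on $(0,T_r)$ implies $\overline{D_1}=\overline{D_2}$.

{\rm(iii)} If the echoes agree for all $t>0$, then $\overline{D_1}=\overline{D_2}$.
\end{claim}

The same echo gives the material at the surface.

\begin{claim}{Theorem 1.3.}
Let $j\in\mathcal U$. Suppose that two obstacles occupy the same set $D$ with $C^2$ boundary, and that their echoes agree on $(0,T_r)$, with $r$ as in Theorem 1.2\,{\rm(ii)}.

{\rm(i)} If $\epsilon_i,\mu_i$ $(i=1,2)$ are scalar and continuous on $\overline D$ near $\partial D$, then $\epsilon_1=\epsilon_2$ and $\mu_1=\mu_2$ on $\partial D$.

{\rm(ii)} If $\partial D$ is smooth and $\epsilon_i,\mu_i,\sigma_i$ are scalar and smooth on $\overline D$ near $\partial D$, then $\epsilon_1-\epsilon_2$, $\mu_1-\mu_2$ and $\sigma_1-\sigma_2$ vanish to infinite order on $\partial D$.
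\end{claim}

Theorems 1.2 and 1.3 and analytic continuation give the next statement at once.

\begin{claim}{Corollary 1.1.}
Consider the obstacles with smooth boundary whose coefficients are scalar and real analytic on the closure of each component, and satisfy $(\epsilon_r,\mu_r)\ne(1,1)$ on the boundary. For $j\in\mathcal U$, each of them is determined within this class, together with $\epsilon$, $\mu$ and $\sigma$, by a finite piece of its echo.
\end{claim}

Theorem 1.1 also reaches the interior of media that are not analytic. A metric on a closed ball is {\it simple} if the boundary is strictly convex and any two points are joined by a unique geodesic, which has no conjugate points.

\begin{claim}{Theorem 1.4.}
Let the background be homogeneous. Let $G_0$ be a closed ball disjoint from $\overline B$, and $G_1$ a larger concentric closed ball. There are $T<\infty$ and a dense $G_\delta$ set of profiles for which the following holds. Suppose that two smooth isotropic media agree with the background outside $G_0$, and that the metrics $\epsilon_i\mu_i\,dx^2$ are simple on $G_1$. If the echoes agree on $(0,T)$, then
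$$
\epsilon_1\mu_1=\epsilon_2\mu_2,\qquad\sigma_1/\epsilon_1=\sigma_2/\epsilon_2\qquad\text{in }\R^3.
$$
In particular, the media coincide if $\mu_1=\mu_2$.
\end{claim}

We comment on the scope of these results.

$\bullet$ Under (A.I) or (A.II) the proof gives a formula of the usual enclosure type,
$$
\lim_{k\to\infty}\frac1{\tau_k}\log|I(\tau_k)|=-2c-2\,d(y,D),\eqno(1.5)
$$
but the point $y$ may now lie behind the obstacle or in one of its hollows. See Remark 3.1.

$\bullet$ Some condition on $j$ is necessary. In a homogeneous background the echo of $\chi_Ba$ does not change when the obstacle is rotated about the line $p+\R a$. On the other hand, $\chi_Ba$ is an $L^2$ limit of profiles to which the theorems apply.

$\bullet$ Our observation time comes from a chain of three-ball inequalities. It may be much longer than the travel time, which suffices in \cite{HLO}. We claim neither an optimal time nor stability.

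$\bullet$ Several ingredients are borrowed. Carrying a source toward an obstacle by Runge approximation is the idea of Isakov's method \cite{Is} and of Ikehata's probe method \cite{I98}. Quantitative Runge approximation by duality is developed in \cite{RuS}; see \cite{Po} for the Maxwell system and \cite{GRZ} for the dependence on frequency. Inequalities (3.8) and (3.9) are the matrix form of Theorem 1.1 in \cite{I20}. We also use geometric optics \cite{Lax} and the classical principle that reflection coefficients give boundary values \cite{MT}.

$\bullet$ The new step is the construction in Section 2.3. It combines a Runge cost uniform in $\tau$ with the fact that every profile is close to one that does not radiate, in the sense of \cite{DW}, at two prescribed large parameters. The Baire argument follows the pattern of the theory of universal families \cite{GE}. Universal inputs for finite-dimensional systems go back to Sussmann \cite{Su}, and imaging through one frequency-diverse port is known experimentally \cite{Hunt}.

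Section 2 contains the proof of Theorem 1.1. In Section 3 we construct probes that emit spherical waves, bound their responses from below, and deduce Theorem 1.2. Theorems 1.3 and 1.4 are proved in Section 4. Section 5 lists what remains open.

\section{Proof of Theorem 1.1}

We write $\|\cdot\|_Z$ for the norm of $L^2(Z)$ and omit $Z$ when it is $\R^3$. The parameter $\tau$ is always large, and constants $C$ do not depend on it. A current $j$ is identified with $(j,0)$.

\subsection{The resolvent}

Put $M={\rm diag}(\epsilon,\mu)$, $\Sigma={\rm diag}(\sigma,0)$, $\Theta={\rm diag}(1,-1)$ and
$$
AU=(-\nabla\times U_m,\ \nabla\times U_e),\qquad A(\xi)U=(-\xi\times U_m,\ \xi\times U_e).
$$
The matrix $A(\xi)$ is symmetric, and $A(\chi U)=\chi AU+A(\nabla\chi)U$ for scalar $\chi$. The operator $A$ is skew-adjoint with domain $H({\rm curl})^2$. Hence $L_\tau=\tau M+\Sigma+A$ is invertible, with inverse $R_\tau$ of norm $O(1/\tau)$. Integration by parts shows that $L_\tau$, and so $R_\tau$, is symmetric for the form $[\,\cdot,\cdot\,]$.

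The system (1.1) is governed by a contraction semigroup in the energy norm. Its solution is therefore bounded in $L^2$ for $t\ge0$ and has Laplace transform $\tilde f(\tau)R_\tau j$. By (1.2),
$$
I(\tau)=Q_\tau(j,j)+O(e^{-\tau T'})\quad\text{for every }T'<T.\eqno(2.1)
$$
Let $P=\tau(M-M_0)+\Sigma-\Sigma_0$, $V=R^0_\tau F$ and $V'=R_\tau^0F'$. Two applications of the resolvent identity give
$$
Q_\tau(F,F')=-[PV,V']+[R_\tau PV,PV'].\eqno(2.2)
$$
If the medium agrees with the background outside a set $Z$, it follows that
$$
|Q_\tau(F,F')|\le C\tau\|R^0_\tau F\|_Z\|R^0_\tau F'\|_Z.\eqno(2.3)
$$
Since $R_\tau-R_{\tau'}=(\tau'-\tau)R_\tau MR_{\tau'}$, we also have, for $F\in L^2$,
$$
|Q_\tau(F,F)-Q_{\tau'}(F,F)|\le C|\tau-\tau'|\,\|F\|^2.\eqno(2.4)
$$

Let $n(x)^2$ be the product of the smallest eigenvalues of $\epsilon(x)$ and $\mu(x)$, with $n>0$.

\begin{claim}{Lemma 2.1.}
If $\omega$ is a bounded Lipschitz function with $|\nabla\omega|\le n$ and $0\le t<\tau$, then
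$$
\|e^{t\omega}R_\tau F\|\le\frac C{\tau-t}\|e^{t\omega}F\|,\eqno(2.5)
$$
where $C$ depends only on the medium.
\end{claim}

\proof The field $U=e^{t\omega}R_\tau F$ solves $(L_\tau-tA(\nabla\omega))U=e^{t\omega}F$. Moreover
$$
|U\cdot A(\nabla\omega)U|\le2n|U_e||U_m|\le MU\cdot U.
$$
Multiplying the equation by $U$ gives $(\tau-t)\int MU\cdot U\le\|e^{t\omega}F\|\,\|U\|$.\qed

Suppose now that the medium is smooth and isotropic, and put $\tilde\epsilon=\epsilon+\sigma/\tau$. Where $L_\tau U=0$ we have $\nabla\cdot(\tilde\epsilon U_e)=\nabla\cdot(\mu U_m)=0$, and hence
$$
\begin{aligned}
\Delta U_e&=\tau^2\tilde\epsilon\mu U_e+\tau\nabla\mu\times U_m-\nabla(U_e\cdot\nabla\log\tilde\epsilon),\\
\Delta U_m&=\tau^2\tilde\epsilon\mu U_m-\tau\nabla\tilde\epsilon\times U_e-\nabla(U_m\cdot\nabla\log\mu).
\end{aligned}\eqno(2.6)
$$
More generally, let $L_\tau U=h$ in the ball $Z$ with center $x$ and radius $1/\tau$. Rescale $Z$ to the unit ball. The same computation gives a system with principal part $\Delta$ and uniformly smooth coefficients, whose source involves at most two derivatives of $h/\tau$. Interior elliptic estimates yield, locally uniformly in $x$,
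$$
\tau^{-|\alpha|}|\partial^\alpha U(x)|\le C_\alpha\Big(\tau^{3/2}\|U\|_Z+\sum_{|\alpha'|\le|\alpha|+2}\tau^{-1-|\alpha'|}\sup_Z|\partial^{\alpha'}h|\Big).\eqno(2.7)
$$

\subsection{Moving a source into the antenna}

Fix open balls $B_1\Subset B_2\Subset B$.

\begin{claim}{Lemma 2.2.}
There are $C>0$ and $\vartheta\in(0,1)$, independent of $\tau$, such that every $L^2$ solution of $L^0_\tau W=0$ in $\Omega$ satisfies
$$
\|W\|_K\le C\|W\|_{B_1}^{\vartheta}\|W\|_\Omega^{1-\vartheta}.\eqno(2.8)
$$
\end{claim}

\proof We remove the parameter by adding a variable, as in \cite{LR}. Let
$$
U(x,x_4)=e^{i\tau x_4}W(x),\qquad\mathcal P=\Delta_x+\epsilon_0\mu_0\,\partial_{x_4}^2.
$$
By (2.6), $U$ is smooth and $|\mathcal PU|\le C(|U|+|\nabla U|)$ in $\Omega\times\R$, where $\nabla$ is the gradient in $\R^4$. Neither $\mathcal P$ nor $C$ depends on $\tau$.

The usual proof of the three-ball inequality applies to this vector inequality. Take a closed ball of radius $4\rho$ in $\Omega\times\R$, and let $\varrho$ be the distance to its center. For $\varphi=e^{-\Lambda\varrho^2}$ with $\Lambda$ large, the Carleman estimate \cite[Chapter VIII]{Ho}, \cite{LL} states that
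$$
t^3\|e^{t\varphi}v\|^2+t\|e^{t\varphi}\nabla v\|^2\le C\|e^{t\varphi}\mathcal Pv\|^2
$$
for large $t$ and smooth $v$ supported in $\rho/4<\varrho<7\rho/2$. Apply it to the components of $\chi U$, where $\chi$ is a cutoff equal to $1$ for $\rho/2\le\varrho\le3\rho$, and add. The term $\chi\mathcal PU$ is absorbed for large $t$, and Caccioppoli's inequality controls the terms with derivatives of $\chi$. We obtain
$$
\|U\|_{\varrho<2\rho}\le C\big(e^{Ct}\|U\|_{\varrho<\rho}+e^{-t/C}\|U\|_{\varrho<4\rho}\big).
$$
Optimizing in $t$ gives a three-ball inequality. Iterate it along finitely many chains of balls in $\Omega\times(-2,2)$, starting in $B_1\times(-2,2)$ and covering $K\times[-1,1]$. Since $|U|=|W|$, the result is (2.8).\qed

Put $\Lambda_\tau w=(\tau\epsilon_0+\sigma_0)w+\tau^{-1}\nabla\times(\mu_0^{-1}\nabla\times w)$. Substitution in (1.3) shows that
$$
R^0_\tau\Lambda_\tau w=\big(w,\ -(\tau\mu_0)^{-1}\nabla\times w\big)\eqno(2.9)
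$$
whenever the right-hand side belongs to $H({\rm curl})^2$. Let $\beta=(1-\vartheta)/\vartheta$.

\begin{claim}{Lemma 2.3.}
For $F\in L^2(\R^3;\R^6)$ supported in $K$ and $0<\delta<1$, there is $\phi\in C_0^\infty(B;\R^3)$ such that
$$
\|R_\tau^0(F-\phi)\|_{\R^3\setminus\Omega}\le C\delta\|F\|,\qquad\|\phi\|_{C^m}\le C_m\tau^{m+4}\delta^{-\beta}\|F\|\quad(m\ge0).\eqno(2.10)
$$
The constants do not depend on $F$, $\delta$ or $\tau$.
\end{claim}

\proof Let $h\in L^2$ vanish in $\Omega$. By (2.8) and Young's inequality,
$$
|[R_\tau^0F,h]|=|[F,R_\tau^0h]|\le C\|F\|\big(\delta^{-\beta}\|R^0_\tau h\|_{B_1}+\delta\|h\|\big).
$$
Apply the Hahn--Banach theorem on the space of pairs $(R^0_\tau h|_{B_1},h)$. It gives $g\in L^2(B_1)$ and $g'\in L^2(\R^3\setminus\Omega)$ with $\|g\|\le C\delta^{-\beta}\|F\|$, $\|g'\|\le C\delta\|F\|$ and
$$
[R^0_\tau F,h]=[g,R^0_\tau h]+[g',h]
$$
for all such $h$. This means that $R_\tau^0(F-g)=g'$ outside $\Omega$.

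Let $V=R^0_\tau g$. Take a smooth $\chi$ equal to $0$ near $\overline{B_1}$ and to $1$ outside $B_2$, and set $\phi=\Lambda_\tau(\chi V_e)$. Outside $\overline{B_1}$ the field $V$ is smooth and solves $L_\tau^0V=0$. Hence $\phi$ is smooth and supported in $\overline{B_2}$, and (2.7) gives the second bound in (2.10). By (2.9), $R^0_\tau\phi=V$ outside $\overline{B_2}$, which gives the first.\qed

\subsection{Finishing the proof of Theorem 1.1}

Set
$$
\gamma=\beta(N+1)+1,\qquad c=3\gamma+N+1,\qquad\tau'=\tau+e^{-(2\gamma+N)\tau}.
$$
Apply Lemma 2.3 to $F_\tau$ and $F'_\tau$ with $\delta=e^{-(N+1)\tau}$. We obtain currents $\phi_\tau,\phi'_\tau$ which are $O(e^{\gamma\tau})$ in every $C^m$ norm. By (2.3) with $Z=\R^3\setminus\Omega$,
$$
Q_\tau(\phi_\tau,\phi_\tau')=Q_\tau(F,F')+O(e^{-N\tau}).
$$
Put $\phi_\tau^\pm=(\phi_\tau\pm\phi'_\tau)/2$. Polarization and (2.4) give
$$
Q_\tau(\phi^+_\tau,\phi^+_\tau)-Q_{\tau'}(\phi^-_\tau,\phi^-_\tau)=Q_\tau(F,F')+O(e^{-N\tau}).\eqno(2.11)
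$$

For a large integer $k$, let $\mathcal U_k$ be the set of $j\in X$ such that, for some $\tau>k$,
$$
\|R^0_\tau(j-e^{-c\tau}\phi^+_\tau)\|_{\R^3\setminus B}+\|R^0_{\tau'}(j-e^{-c\tau}\phi^-_\tau)\|_{\R^3\setminus B}<e^{-\tau^2}.\eqno(2.12)
$$
This set is open, and its definition does not involve the unknown medium. We show that it is dense.

Let $\cC w=\nabla\times(\mu_0^{-1}\nabla\times(\epsilon_0^{-1}w))$, $z=\tau^2+\lambda\tau$ and $z'=\tau'^2+\lambda\tau'$. For $w\in C_0^\infty(B)$ we have $(z+\cC)w=\tau\Lambda_\tau(\epsilon_0^{-1}w)$. By (2.9) this current produces no field outside $B$ at the parameter $\tau$. Thus, outside $B$,
$$
R^0_\tau\cC w=-zR^0_\tau w,\qquad R^0_{\tau'}\cC w=-z'R^0_{\tau'}w.\eqno(2.13)
$$
Given $j_0\in C_0^\infty(B)$, define
$$
j_\tau=\Big(1+\frac{\cC}{z}\Big)\Big(1+\frac{\cC}{z'}\Big)j_0+e^{-c\tau}\,\frac{(z'+\cC)\phi^+_\tau-(z+\cC)\phi_\tau^-}{z'-z}.
$$
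By (2.13), the left-hand side of (2.12) is zero for $j=j_\tau$. As $\tau\to\infty$, the first term of $j_\tau$ tends to $j_0$ in every $C^m$ norm. The second term is $O(\tau^2e^{-\tau})$ in every $C^m$ norm, because $z'-z\ge e^{-(2\gamma+N)\tau}$. Since $C_0^\infty(B)$ is dense in $X$, so is $\mathcal U_k$.

Let $j$ belong to the dense $G_\delta$ set $\bigcap_k\mathcal U_k$. Choose $\tau_k>k$ satisfying (2.12), and let $\tau_k'$ be the corresponding $\tau'$. For $\tau=\tau_k$, (2.3) gives
$$
\begin{aligned}
Q_\tau(j,j)&=e^{-2c\tau}Q_\tau(\phi^+_\tau,\phi^+_\tau)+O(\tau e^{-\tau^2}),\\
Q_{\tau'}(j,j)&=e^{-2c\tau}Q_{\tau'}(\phi^-_\tau,\phi^-_\tau)+O(\tau e^{-\tau^2}).
\end{aligned}
$$
Now (1.4) follows from (2.11) and from (2.1) with $T'=2c+N$. If $F=F'$ we take $\phi_\tau=\phi'_\tau$. Then $\phi_\tau^-=0$, so that $e^{2c\tau_k}I(\tau_k')=O(e^{-N\tau_k})$.\qed

\section{Proof of Theorem 1.2}

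\subsection{Spherical waves}

In this subsection the medium is any smooth isotropic one, and $d$ is the distance of the complete metric $n^2dx^2$. Fix $y$ and put $\psi=d(y,\cdot)$. On the complement $O_y$ of $y$ and its cut locus, $\psi$ is smooth and $|\nabla\psi|=n$. The field ${\bf v}=n^{-2}\nabla\psi$ is the velocity of the unit speed geodesics from $y$. Let $3\rho>0$ be smaller than the injectivity radius at $y$.

We have
$$
e^{\tau\psi}L_\tau e^{-\tau\psi}=\tau\mathcal M+A+\Sigma,\qquad\mathcal M=M-A(\nabla\psi).
$$
The symmetric matrix $\mathcal M$ has the two-dimensional kernel
$$
\{(E,\ \mu^{-1}\nabla\psi\times E): E\perp\nabla\psi\}.\eqno(3.1)
$$
For $U$ in this kernel, $\epsilon|U_e|^2=\mu|U_m|^2$ and $U\cdot A(\xi)U=(\xi\cdot{\bf v})\,MU\cdot U$. So the orthogonal projection $\Pi$ onto the kernel satisfies $\Pi A(\xi)\Pi=(\xi\cdot{\bf v})\Pi M\Pi$. We solve successively, with $a_{-1}=0$,
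$$
\mathcal Ma_l=-(A+\Sigma)a_{l-1},\qquad\Pi(A+\Sigma)a_l=0\qquad(l=0,1,2,3).\eqno(3.2)
$$
The first equation is solvable because of the second one at the previous step, and it determines $(1-\Pi)a_l$. The second is then a linear ordinary differential equation for $\Pi a_l$ along ${\bf v}$.

Given $b\in\R^3$, we prescribe initial values on $\{\psi=\rho\}$: the electric part of $a_0$ is the component of $b$ orthogonal to $\nabla\psi$, and $\Pi a_l=0$ for $l\ge1$. This defines smooth $a_l$ on $O_y$, linear in $b$. At each point, $b\mapsto a_0$ maps onto the kernel (3.1). The identity $a_0\cdot(A+\Sigma)a_0=0$ says that $w=Ma_0\cdot a_0$ satisfies
$$
\nabla\cdot(w{\bf v})+\frac\sigma\epsilon\,w=0.\eqno(3.3)
$$

Let $a^\tau=\sum_{l=0}^3\tau^{-l}a_l$. Fix a smooth $\chi$ equal to $0$ on $(-\infty,\rho]$ and to $1$ on $[2\rho,\infty)$. Define the probe
$$
F^{y,b}_\tau=\chi'(\psi)e^{-\tau\psi}A(\nabla\psi)a^\tau.\eqno(3.4)
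$$
It is supported in $\{\psi\le2\rho\}$ and depends only on the medium in $\{\psi<3\rho\}$.

\begin{claim}{Lemma 3.1.}
The field $V=R_\tau F_\tau^{y,b}$ satisfies, for each fixed measurable set $Z$,
$$
\|V\|_Z\le Ce^{-\tau d(y,Z)},\eqno(3.5)
$$
and, locally uniformly in $O_y\cap\{\psi>2\rho\}$,
$$
V=e^{-\tau\psi}\big(a_0+O(1/\tau)\big).\eqno(3.6)
$$
\end{claim}

\proof For (3.5), use (2.5) with $t=\tau-1$ and $\omega=\min(\psi,d(y,Z))$.

Let $x_1\in O_y$ with $\psi(x_1)>2\rho$, and let $\Gamma$ be the unique shortest segment from $y$ to $x_1$. Take $\zeta\in C_0^\infty(O_y)$ equal to $1$ near $\Gamma\cap\{\psi\ge\rho\}$. By (3.2), $U=V-\zeta\chi(\psi)e^{-\tau\psi}a^\tau$ satisfies
$$
L_\tau U=(1-\zeta)F^{y,b}_\tau-\chi(\psi)e^{-\tau\psi}A(\nabla\zeta)a^\tau-\tau^{-3}\zeta\chi(\psi)e^{-\tau\psi}(A+\Sigma)a_3.
$$
The first two terms are $O(e^{-\tau\psi})$ and are supported in a compact set disjoint from $\Gamma$. On that set $\psi+d(\cdot,x)\ge\psi(x)+\delta$ for some $\delta>0$ and all $x$ near $x_1$, by the uniqueness of $\Gamma$. For the third term we use $\psi+d(\cdot,x)\ge\psi(x)$. Apply (2.5) with $t=\tau-1$ and $\omega=-\min(d(\cdot,x),C_0)$, where $C_0$ is large. We find that the norm of $U$ on the ball with center $x$ and radius $1/\tau$ is $O(\tau^{-3}e^{-\tau\psi(x)})$. Only the third term is present on that ball, so (2.7) gives $U(x)=O(\tau^{-3/2}e^{-\tau\psi(x)})$.\qed

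\subsection{A lower bound at a nearest point}

For the rest of Section 3, $d$ and $F^{y,b}$ refer to the background, and $V=R^0_\tau F^{y,b}_\tau$. Consider the following configuration. A point $y_0\notin\overline D$ has a nearest point $x_0$ in $\overline D$, and $y_1$ is an interior point of a shortest segment from $y_0$ to $x_0$. Put $\ell=d(y_1,x_0)$. We assume that $2\rho<\ell$ and that $3\rho$ is below the injectivity radius near $y_1$.

The segment minimizes beyond $y_1$. Hence $x_0$ is the only nearest point of $\overline D$ to $y_1$, and $x_0\in O_{y_1}$. In particular $d$ is smooth near $(y_1,x_0)$.

\begin{claim}{Proposition 3.1.}
Assume one of {\rm(A.I)}, {\rm(A.II)}, {\rm(A.III)} at $x_0$, and let $\delta_0>0$. There are $y,y'\in\mathbb Q^3$ at distance less than $\delta_0$ from $y_1$, and standard basis vectors $b,b'$, such that for all large $\tau$
$$
|Q_\tau(F^{y,b},F^{y',b'})|\ge e^{-2\tau(\ell+\delta_0)}.\eqno(3.7)
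$$
\end{claim}

\noindent{\it Proof under} (A.I) {\it or} (A.II). Let $U=R_\tau g$ with $g\in L^2$. The energy identity is
$$
\tau\int(\tilde\epsilon U_e\cdot U_e+\mu U_m\cdot U_m)=\int(g_e\cdot U_e+g_m\cdot U_m).
$$
Use it to eliminate one of the two terms of $[U,g]$, and complete the square. This gives
$$
-\frac1\tau\int\mu^{-1}g_m\cdot g_m\le[R_\tau g,g]\le\frac1\tau\int\tilde\epsilon^{-1}g_e\cdot g_e.
$$
Taking $g=PV$ in (2.2), we get Ikehata's inequalities for $Q=Q_\tau(F^{y,b},F^{y,b})$:
$$
Q\le\tau\int_D\big\{\tilde\epsilon_0(\tilde\epsilon_0\tilde\epsilon^{-1}-1)V_e\cdot V_e+(\mu-\mu_0)V_m\cdot V_m\big\}dx,\eqno(3.8)
$$
$$
Q\ge\tau\int_D\big\{(\tilde\epsilon_0-\tilde\epsilon)V_e\cdot V_e+\mu_0(1-\mu_0\mu^{-1})V_m\cdot V_m\big\}dx.\eqno(3.9)
$$

The amplitude $a_0(x)$ vanishes only if $b$ is tangent, at $\psi=\rho$, to the segment from $y$ to $x$. Choose a basis vector $b$ for which this does not happen at $(y_1,x_0)$. After shrinking $\cN$, the following holds for all $y$ near $y_1$: (3.6) is valid on $\overline\cN$, $a_0\ne0$ there, and $d(y,D\setminus\cN)>d(y,D)$. By (3.1),
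$$
a_0=\sqrt{w/2}\,\big(\epsilon_0^{-1/2}{\bf e},\ \mu_0^{-1/2}{\bf h}\big)
$$
with orthonormal ${\bf e},{\bf h}$. Under (A.I), it follows from (3.5), (3.6) and (3.8) that
$$
-Q\ge C^{-1}\tau\int_{D\cap\cN}e^{-2\tau\psi}dx-C\tau e^{-2\tau d(y,D\setminus\cN)}.
$$
Under (A.II), (3.9) gives the same lower bound for $Q$. Since $D$ is open, the integral equals $e^{-2\tau d(y,D)+o(\tau)}$. Together with (2.3) and (3.5), this proves
$$
\lim_{\tau\to\infty}\frac1\tau\log|Q_\tau(F^{y,b},F^{y,b})|=-2\,d(y,D).\eqno(3.10)
$$
Taking $y=y'$ rational and $b=b'$, we obtain (3.7).\qed

\subsection{The refracted wave}

We keep the configuration. In this subsection we assume the regularity in (A.III), but not the jump. The background itself is therefore allowed as the medium.

Let $s$ be the signed Euclidean distance to $\partial D$, positive in $D$. We take for $\cN$ a short normal tube over a small piece of $\partial D$ around $x_0$. In it the normal $\nu=\nabla s$ and the foot point $\hat x=x-s\nu$ are $C^1$. We take $\cN$ so small that $\overline\cN\subset O_{y_1}$ and that $d(y_1,\cdot)>2\rho$ and $\nu\cdot\nabla d(y_1,\cdot)>n_0/2$ on $\overline\cN$.

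The minimum of $d(y_1,\cdot)|_{\partial D}$ at $x_0$ is nondegenerate. To see this, take $y_2$ on the segment strictly between $y_0$ and $y_1$. Both $d(y_2,\cdot)|_{\partial D}$ and the function $d(y_1,\cdot)-d(y_2,\cdot)$ on $\R^3$ have a minimum at $x_0$. Suppose that the Hessian of the latter annihilates a nonzero vector tangent to $\partial D$. Then the Jacobi fields with this value at $x_0$ that vanish at $y_1$ and at $y_2$, respectively, have the same derivative at $x_0$ and so coincide. This makes $y_1$ and $y_2$ conjugate, which is impossible inside a shortest segment.

Let $(y,y')$ be near $(y_1,y_1)$. Put $\psi=d(y,\cdot)$, $\psi'=d(y',\cdot)$ and $\Psi=(\psi+\psi')/2$. By nondegeneracy, $\Psi$ has a unique minimum point $x_*$ on $\overline D$. It is the only critical point of $\Psi|_{\partial D}$ near $x_0$, and it depends continuously on $(y,y')$. At $x_*$,
$$
\nabla\psi=\xi+\kappa_0\nu,\qquad\nabla\psi'=-\xi+\kappa_0\nu,
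$$
with a small tangent vector $\xi$. With all coefficients evaluated at $x_*$, we put
$$
\kappa_0=\sqrt{\epsilon_0\mu_0-|\xi|^2},\quad\kappa=\sqrt{\epsilon\mu-|\xi|^2},\quad Y_0=\frac{\kappa_0}{\mu_0},\quad Y=\frac\kappa\mu.
$$
We will use the following observation.
$$
\text{Every small tangent vector $\xi$ at $x_0$ occurs for some pair $(y,y')$ with $x_*=x_0$.}\eqno(3.11)
$$
Indeed, follow backward, for length $\ell$, the geodesics that arrive at $x_0$ in the directions $\pm\xi+\kappa_0\nu$.

Let $a=a_0(x_*)$. Fresnel's formulas give reflected and transmitted amplitudes $a^r,a^t$, linear in $a$, such that at $x_*$
$$
\begin{gathered}
(M_0-A(\xi-\kappa_0\nu))a^r=0,\qquad(M-A(\xi+\kappa\nu))a^t=0,\\
a+a^r-a^t=(\alpha_1\nu,\alpha_2\nu)
\end{gathered}\eqno(3.12)
$$
for some scalars $\alpha_1,\alpha_2$. Explicitly, let ${\bf e}$ be a unit vector orthogonal to $\xi$ and $\nu$. If $a$ has electric part ${\bf e}$, then $a^t$ and $a^r$ have electric parts $\cT{\bf e}$ and $(\cT-1){\bf e}$, where $\cT=2Y_0/(Y_0+Y)$. The other polarization is obtained by exchanging the roles of the two fields and of $\epsilon,\mu$.

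Define
$$
\cJ(\tau)=\int_{\partial D\cap\cN}e^{-2\tau\Psi}dS=e^{-2\tau\Psi(x_*)+o(\tau)}.
$$
Choose $\delta>0$ with $d(y_1,D\setminus\cN)>\ell+3\delta$. Choose $\theta>0$ such that $\theta\,{\rm diam}\,D<\delta$ and $8\theta\le n$ for the background and the media under consideration. Let $\omega$ be the product of $(\psi-\psi')/2$ and a fixed cutoff in $C_0^\infty(O_{y_1})$ equal to $1$ on $\cN$. If $(y,y')$ is close enough to $(y_1,y_1)$, then
$$
|\omega|\le\delta/2,\quad|\nabla\omega|\le\theta,\quad\Psi(x_*)<\ell+\delta,\quad\psi,\psi'>\ell+3\delta\ \text{ on }D\setminus\cN,
$$
and $\kappa_0$, $\kappa$, $\nu\cdot\nabla\psi$, $\nu\cdot\nabla\psi'$ are at least $4\theta$ on $\cN$. We fix such a pair.

\begin{claim}{Lemma 3.2.}
Let $W=R_\tau F_\tau^{y,b}$. Let $W^\sharp=e^{-\tau(\psi(\hat x)+\kappa s)}a^t$ in $D\cap\cN$ and $W^\sharp=0$ in $D\setminus\cN$. Then
$$
\|e^{\tau(\omega+\theta s)}W^\sharp\|^2_D=O(\cJ/\tau),\qquad\|e^{\tau(\omega+\theta s)}(W-W^\sharp)\|^2_D=o(\cJ/\tau).\eqno(3.13)
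$$
\end{claim}

\proof Write $\varpi=\omega+\theta\max(s,0)$ and $\Phi=e^{-\tau\psi(\hat x)-3\theta\tau|s|}$. In $\cN$ we have
$$
e^{\tau\varpi}\Phi\le e^{-\tau\Psi(\hat x)-\theta\tau|s|}.
$$
The square of the right-hand side has integral $O(\cJ/\tau)$, which proves the first assertion. Let $\eta$ stand for any bounded function of $(x,\tau)$ that tends to $0$ as $x\to x_*$ and $\tau\to\infty$. Since $x_*$ is the only minimum point of $\Psi$,
$$
\|e^{\tau\varpi}\eta\Phi\|^2_\cN=o(\cJ/\tau).\eqno(3.14)
$$
By (3.5), $\|e^{\tau\varpi}V\|^2_{D\setminus\cN}\le Ce^{-\tau(2\ell+3\delta)}$, which is exponentially smaller than $\cJ$.

In $D\cap\cN$ we have $\psi(x)=\psi(\hat x)+s\bar\kappa(x)$, where $\bar\kappa\ge4\theta$ and $\bar\kappa(x)\to\kappa_0$ as $x\to x_*$. Also
$$
|e^{-\tau s\bar\kappa}-e^{-\tau s\kappa_0}|\le\theta^{-1}|\bar\kappa-\kappa_0|e^{-3\theta\tau s}.
$$
Thus (3.6) gives
$$
V=e^{-\tau(\psi(\hat x)+\kappa_0s)}a+\eta\Phi\quad\text{in }D\cap\cN.\eqno(3.15)
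$$

Take $\zeta\in C_0^\infty(\cN)$ equal to $1$ near $x_*$. Put $\tilde a(x)=a+a^r-(\alpha_1\nu(x),\alpha_2\nu(x))$, so that $\tilde a(x_*)=a^t$, and define
$$
u=\zeta e^{-\tau\psi(\hat x)}\times\begin{cases}e^{-\tau\kappa_0s}a-e^{-\tau\kappa s}\tilde a(x),&s>0,\\-e^{\tau\kappa_0s}a^r,&s<0.\end{cases}
$$
This field is $C^1$ on each side of $\partial D$ and its jump is normal. Hence $u\in H({\rm curl})^2$. When $L_\tau$ is applied, the three exponentials produce at $x_*$ the matrices
$$
\tau(M-A(\xi+\kappa_0\nu)),\qquad\tau(M-A(\xi+\kappa\nu)),\qquad\tau(M_0-A(\xi-\kappa_0\nu)).
$$
The first sends $a$ to $\tau(M-M_0)a$. The other two annihilate $a^t$ and $a^r$ by (3.12). By continuity of the coefficients and (3.15), $L_\tau u-PV=\tau\eta\Phi$ in $\cN$. Outside $\cN$ this difference is $-PV$.

Apply (2.5) with the weight $2\varpi$ and $t=\tau/2$. By (3.14) and the bound on $D\setminus\cN$,
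$$
\|e^{\tau\varpi}(u-R_\tau PV)\|^2=o(\cJ/\tau).
$$
Finally $W=V-R_\tau PV$, while $V-u=W^\sharp+\eta\Phi$ in $D\cap\cN$ and $V-u=V$ in $D\setminus\cN$.\qed

The same estimates hold for $F^{y',b'}$, with $-\xi$ and $-\omega$ in place of $\xi$ and $\omega$. We mark its amplitudes with a prime.

\begin{claim}{Lemma 3.3.}
Consider two such media with the same $D$, and an integer $m\ge0$. Suppose that $M_1-M_2=s^m\hat M$ in $D$ and, if $m\ge1$, that $\Sigma_1-\Sigma_2=s^{m-1}\hat\Sigma$. Here $\hat M,\hat\Sigma$ are bounded in $D$ and continuous in $\overline D\cap\cN$. Then
$$
\lim_{\tau\to\infty}\frac{\tau^m}{\cJ}(Q^1_\tau-Q^2_\tau)(F^{y,b},F^{y',b'})
=\frac{-m!}{(\kappa_1+\kappa_2)^{m+1}}\,\Theta\Big(\hat M+\frac{\kappa_1+\kappa_2}m\hat\Sigma\Big)a_1^t\cdot a_2'^{\,t}.\eqno(3.16)
$$
The matrices are evaluated at $x_*$, and the term with $\hat\Sigma$ is absent if $m=0$.
\end{claim}

\proof By the resolvent identity, the difference of the responses is $-[(P_1-P_2)W_1,W_2']$. In $D$ we have $|P_1-P_2|\le C\tau^{1-m}e^{\theta\tau s}$. The weights $e^{\tau\omega}$ and $e^{-\tau\omega}$ cancel in the product. So by (3.13), replacing $W_1,W'_2$ by $W_1^\sharp,W_2'^{\,\sharp}$ causes an error $o(\tau^{-m}\cJ)$. Compute the remaining integral in the coordinates $(\hat x,s)$, in which $dx=(1+O(s))\,dS\,ds$. The measure $e^{-2\tau\Psi}dS/\cJ$ concentrates at $x_*$, and
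$$
\int_0^\infty s^le^{-\tau(\kappa_1+\kappa_2)s}ds=\frac{l!}{(\tau(\kappa_1+\kappa_2))^{l+1}}.
$$
This gives (3.16).\qed

The limit (3.16) is bilinear in $(b,b')$. We call $(b,b')$ {\it transverse} if $a$ and $a'$ both have electric part ${\bf e}$. Such pairs exist, because $b\mapsto a_0(x_*)$ maps onto (3.1).

Take a transverse pair, $m=0$, and the background as the second medium. Then
$$
\begin{aligned}
\Theta(M-M_0)a^t\cdot a'&=\cT\Big\{\epsilon-\epsilon_0+\Big(\frac1\mu-\frac1{\mu_0}\Big)(\kappa\kappa_0-|\xi|^2)\Big\}\\
&=\cT(\kappa+\kappa_0)(Y-Y_0).
\end{aligned}
$$
Therefore
$$
\lim_{\tau\to\infty}\frac{Q_\tau(F^{y,b},F^{y',b'})}{\cJ(\tau)}=2Y_0\frac{Y_0-Y}{Y_0+Y},\qquad Y^2=\frac\epsilon\mu-\frac{|\xi|^2}{\mu^2}.\eqno(3.17)
$$

\medskip\noindent{\it Proof of Proposition 3.1 under} (A.III). At $x_0$, the difference $Y^2-Y_0^2$ is an affine function of $|\xi|^2$. It is not identically zero, since $(\epsilon,\mu)\neq(\epsilon_0,\mu_0)$. By (3.11) and continuity, $Y\ne Y_0$ for some rational pair $(y,y')$ as close to $(y_1,y_1)$ as we wish. By (3.17) and bilinearity, $Q_\tau/\cJ$ has a nonzero limit for some basis vectors $b,b'$. Since $\Psi(x_*)\le\Psi(x_0)<\ell+\delta_0$, (3.7) follows.\qed

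\subsection{Finishing the proof of Theorem 1.2}

{\it Choice of $\mathcal U$ and $T_r$.} Fix a rational $r\in(0,d(p,\partial B))$. Choose $\rho<r/20$ such that $3\rho$ is below the injectivity radius on $\{d(\cdot,G)\le r\}$. Choose a finite set $\mathcal Z\subset G$ such that each point of $G$ is at distance less than $r/10$ from $\mathcal Z$. For $Z\subset\mathcal Z$ put
$$
\Omega_Z=B\cup\{d(\cdot,Z)<r/2\},\qquad K_Z=\{d(\cdot,Z)\le2r/5\}.
$$
Whenever $\Omega_Z$ is connected, apply Theorem 1.1 to $\Omega_Z$, $K_Z$ and $N=2r$. Use all pairs of probes $F^{y,b}$ with $y\in\mathbb Q^3$, $d(y,Z)<3r/10$ and $b$ a basis vector. There are finitely many sets $Z$, so we can choose $T_r$ larger than all the numbers $2c+N$. Let $\mathcal U$ be the intersection of the countably many dense $G_\delta$ sets obtained for all $r$.

Let $j\in\mathcal U$, and let the echoes of two obstacles agree on $(0,T_r)$. Suppose that a path in $G$ from $p$ to $y_0$ stays at distance at least $r$ from $D_1\cup D_2$. Let $Z$ consist of the points of $\mathcal Z$ at distance less than $r/10$ from the path. Then $\Omega_Z$ is connected and misses $D_1\cup D_2$. By (1.4),
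$$
(Q^1_{\tau_k}-Q^2_{\tau_k})(F^{y,b},F^{y',b'})=O(e^{-2r\tau_k})\eqno(3.18)
$$
along some sequence $\tau_k\to\infty$, whenever $y,y'\in\mathbb Q^3$ are within $r/5$ of $y_0$ and $b,b'$ are basis vectors.

\medskip\noindent{\it Proof of} (i). Suppose that $U_r(D_1)\not\subset U_r(D_2)$. Follow a path in $U_r(D_1)$ from $p$ to a point outside $U_r(D_2)$, and stop at the first point $y_0$ with $d(y_0,D_2)=r$. Then $d(y_0,D_1)>r$, and (3.18) applies.

Let $y_1$ lie at distance $r/10$ from $y_0$ on a shortest segment to $\overline{D_2}$. Then $\ell=9r/10<d(y_1,D_1)$. Choose $\delta_0<r/10$ with $\ell+2\delta_0<d(y_1,D_1)$. For the probes given by Proposition 3.1, that proposition, (2.3) and (3.5) yield
$$
|Q^2_\tau|\ge e^{-2\tau(\ell+\delta_0)},\qquad|Q_\tau^1|\le C\tau e^{-2\tau(d(y_1,D_1)-\delta_0)}.
$$
Since $\ell+\delta_0<r$, this contradicts (3.18). The opposite inclusion follows by symmetry.

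\medskip\noindent{\it Proof of} (ii). Choose $r$ so small that the outward normal geodesics identify $\partial D_1\times[0,3r]$ with $\{x\notin D_1:d(x,D_1)\le3r\}$, and that this collar lies in $G$. The set $G\setminus\overline{D_1}$ is connected, and sliding along the normals maps it continuously onto $\{y\in G:d(y,D_1)>r\}$. So the latter set is $U_r(D_1)$, and by (i) it is also $U_r(D_2)$. Every point of $G\setminus\overline{D_1}$ is at distance less than $r$ from it. Hence $\overline{D_2}\subset\overline{D_1}$.

Let $x_0\in\partial D_1$, and let $y_0$ lie at distance $r$ on its normal geodesic. Then $y_0\in G\cap\partial U_r(D_2)$, so $d(y_0,D_2)=r$. The only point of $\overline{D_1}$ at that distance from $y_0$ is $x_0$. Thus $\partial D_1\subset\overline{D_2}$. The connected unbounded set $\R^3\setminus\overline{D_2}$ therefore misses $\partial D_1$, and so it misses $\overline{D_1}$.

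\medskip\noindent{\it Proof of} (iii). This follows from (i), since $\bigcup_rU_r(D)=G\setminus\overline D$.\qed

\noindent{\bf Remark 3.1.} Let $y_0$ be reached from $p$ by a path as above, with $d(y_0,D)=r$. Suppose that (A.I) or (A.II) holds at a nearest point $x_0$, and choose $y_1$ as in the proof of (i). Then (1.4) with $F=F'$ and (3.10) give (1.5) for all rational $y$ near $y_1$. For large $k$, $I(\tau_k)$ is negative under (A.I) and positive under (A.II).

\section{Proof of Theorems 1.3 and 1.4}

\subsection{The coefficients on the surface}

Let $x_0\in\partial D$. Take $y_0$ and $y_1$ on its outward normal geodesic, at distances $r$ and $9r/10$. The point $y_0$ can be reached from $p$ through $U_r(D)$, so (3.18) holds for rational $(y,y')$ near $(y_1,y_1)$. For such pairs $\Psi(x_*)<r$, and hence $\tau^me^{-2r\tau}=o(\cJ)$ for every $m$. Whenever Lemma 3.3 applies, the limit (3.16) therefore vanishes for basis vectors, and so for all $b,b'$.

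For $m=0$, this says that the limits (3.17) of the two media agree. Thus $Y_1=Y_2$ for rational pairs, and by continuity for all pairs near $(y_1,y_1)$. By (3.11), at $x_0$ and for all small $\xi$,
$$
\frac{\epsilon_1}{\mu_1}-\frac{|\xi|^2}{\mu_1^2}=\frac{\epsilon_2}{\mu_2}-\frac{|\xi|^2}{\mu_2^2}.
$$
This proves (i).

For (ii), suppose that for some $m\ge1$ we have, in $\overline D$ near $\partial D$,
$$
\epsilon_1-\epsilon_2=s^m\hat\epsilon,\qquad\mu_1-\mu_2=s^m\hat\mu,\qquad\sigma_1-\sigma_2=s^{m-1}\hat\sigma
$$
with smooth $\hat\epsilon,\hat\mu,\hat\sigma$. By (i) this is true for $m=1$, and the two media have the same $\kappa$ and $\cT$. For a transverse pair, the vanishing of (3.16) reads
$$
\hat\epsilon-\frac{2\kappa^2-\epsilon\mu}{\mu^2}\,\hat\mu+\frac{2\kappa}m\,\hat\sigma=0\quad\text{at }x_*.
$$
By continuity and (3.11), this holds at $x_0$ for all $\kappa$ in an interval. Comparing powers of $\kappa$, we get $\hat\mu=\hat\sigma=\hat\epsilon=0$ at $x_0$. Since $x_0$ is arbitrary, the hypothesis holds for $m+1$. Induction completes the proof of Theorem 1.3.\qed

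\subsection{The interior of a smooth medium}

We use two classical theorems. First, two smooth conformal simple metrics on a ball that have the same distances between boundary points are equal \cite{MR,Cr}. Second, a smooth function on a simple manifold is zero if its integrals over all geodesics joining boundary points vanish \cite{Mu,Sh}.

Let $d_i$ be the optical distance of the $i$th medium. Choose $3\rho$ smaller than the background distance from $\partial G_1$ to $G_0$. For $y\in\partial G_1$ the probe $F^{y,b}$ is then the same for both media and the background. As receivers we use
$$
F'_\tau(x)=\tau^6\varphi(\tau^2(x-y'))\,(b',0),\qquad y'\in\partial G_1,
$$
where $\varphi\in C_0^\infty(\R^3)$ has integral $1$.

Let $\Omega$ be a large open ball with $G_0$ removed, and let $K$ be the closed $2\rho$-neighbourhood of $\partial G_1$ in the background metric. Let $N$ exceed the background length of a great circle of $\partial G_1$. Then $d_i<N$ on $\partial G_1\times\partial G_1$. Apply Theorem 1.1 for all $y,y'$ in a countable dense subset of $\partial G_1$ and all basis vectors $b,b'$. This fixes $T$ and the set of profiles, independently of the media.

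The nearest point projection onto $G_1$ shortens any curve that leaves $G_1$. So shortest segments between points of $\partial G_1$ stay in $G_1$, and by simplicity $y'$ is not a cut point of $y$ in either medium. Pairs at background distance less than $3\rho$ are joined in both media by the same straight segment, which misses $G_0$. For the other pairs, Lemma 3.1 in the $i$th medium gives
$$
[R^i_\tau F^{y,b}_\tau,F'_\tau]=e^{-\tau d_i(y,y')}\big(a^i_{0,e}(y')\cdot b'+o(1)\big),
$$
where $a^i_{0,e}$ is the electric part of the leading amplitude.

If the echoes agree, these two quantities differ by $O(e^{-N\tau})$ along a sequence. For each $i$ the leading coefficient is nonzero for some basis vectors $b,b'$. It follows first that $d_1(y,y')=d_2(y,y')$, and then that $a^1_{0,e}(y')=a^2_{0,e}(y')$. By density and the first classical theorem, $\epsilon_1\mu_1=\epsilon_2\mu_2$.

The two media now have the same $\psi$ and ${\bf v}$. Choose $b$ for which the amplitudes do not vanish on the segment from $y$ to $y'$. By (3.3),
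$$
{\bf v}\cdot\nabla\log\frac{w_1}{w_2}=-\Big(\frac{\sigma_1}{\epsilon_1}-\frac{\sigma_2}{\epsilon_2}\Big)
$$
along this segment. We have $w_1=w_2$ near $y$, and also at $y'$, where $w_i=2\epsilon_0|a^i_{0,e}|^2$. So $\sigma_1/\epsilon_1-\sigma_2/\epsilon_2$ has zero integral over the segment, and by continuity over every geodesic joining boundary points. The second classical theorem completes the proof of Theorem 1.4.\qed

\section{Further problems}

The following questions are not settled by our method.

$\bullet$ For the profile $\chi_Ba$ of \cite{I20}, does the whole field $E$ on $B\times(0,T)$ determine an obstacle with unknown interior? Our proof needs the freedom to perturb the profile.

$\bullet$ What is the shortest possible $T_r$? In particular, is twice the largest exterior travel time from $B$ to a point of $\partial D$ enough?

$\bullet$ Theorem 1.1 would hold across the interfaces of a layered background if (2.8) held there with a constant $e^{C\tau}$. Does it hold for all smooth interfaces?

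$\bullet$ Can simplicity be removed from Theorem 1.4, and can $\epsilon$ and $\mu$ be separated in the interior?

\end{document}
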